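# Entropy of derived-from-Anosov maps: invariance without integrability, and a counterexample with simple centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco, Lizana, Pujals and Vásquez proved that a partially hyperbolic derived-from-Anosov map with global product structure and strongly simple centre has the entropy of its linear part. We remove all integrability assumptions inside the centre. In the dominated case we extend the conclusion to whole connected components, and we prove uniqueness of the measure of maximal entropy on the component of the linear map. We also answer their two questions on the centre bundle. One invariant line field in a two-dimensional centre forces equality of entropies, but a simple centre in general does not.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of $\mathbb T^d$ whose linear part $A$ is hyperbolic. By Franks [Fr], there is a continuous surjection $h$, homotopic to the identity, with $hf=Ah$. We say that $f$ has **null fibres** if $h_{\rm top}(f,h^{-1}(y))=0$ for all $y$. By [Bo, Theorem 17] and [LW], this implies
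$$h_{\rm top}(f)=h_{\rm top}(A),\qquad h_\nu(f)=h_{h_*\nu}(A)\quad\text{for every invariant probability }\nu. \tag{1}$$

Subbundles are continuous, and foliations have $C^1$ leaves tangent to a subbundle. The map $f$ is *partially hyperbolic* if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We allow $E^s$ or $E^u$ to be zero.

Two transverse foliations have *global product structure* if each lifted leaf of one meets each lifted leaf of the other exactly once. We use the following hypothesis from [CLPV].

> **(GPS)** $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $\mathcal F^{cs},\mathcal F^{cu}$, and the pairs $(\mathcal F^{cs},\mathcal F^u)$ and $(\mathcal F^{cu},\mathcal F^s)$ have global product structure.

It holds whenever $f$ is joined to $A$ through partially hyperbolic diffeomorphisms [FPS].

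For a splitting $E^c=E^1\oplus\dots\oplus E^\ell$ into line bundles, put $H^i=\bigoplus_{j\ne i}E^j$. The centre is *simple* if all partial sums of the $E^i$ are tangent to invariant foliations, nested in the same way as the bundles. It is *strongly simple* if, in addition, the foliations tangent to $E^i$ and $H^i$ have global product structure in each lifted centre leaf.

### Previous results

* For one-dimensional centre, Fisher, Potrie and Sambarino [FPS, Corollary C] proved equality of entropies and uniqueness of the measure of maximal entropy on the partially hyperbolic component of $A$. See also [BFSV, Ur].
* For arbitrary centre dimension, [CLPV, Theorem A] gives equality of entropies under (GPS) and strong simplicity. If the centre splitting is dominated, equality also holds for those small perturbations whose centre is simple.
* With two-dimensional centre the entropy can increase [Ro, CLPV, PRV]. Parra, Ramírez and Vivas [PRV] recently proved equality for $C^0$-small localized deformations with quantitative bounds on the centre derivative. See also [BF].
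* For dominated splittings of the centre into lines, measures of maximal entropy exist [DFPV], and the entropy is a volume growth rate [YZ].

The following questions were asked in [CLPV] and, to our knowledge, have remained open.

**Q1.** Does Theorem A hold if the centre is only simple, or only a sum of invariant line bundles?

**Q2.** Let $f$ be a partially hyperbolic deformation of $A$ whose centre is two-dimensional and contains an invariant line bundle. Is $h_{\rm top}(f)=h_{\rm top}(A)$?

### New results

Call a splitting $E^c=E^1\oplus\dots\oplus E^\ell$ **acyclic** if, for each $i$, no closed $C^1$ curve in a lifted centre leaf is everywhere transverse to $H^i$.

**Theorem 1.** *Let $f$ be partially hyperbolic, with hyperbolic linear part and (GPS). Suppose that $E^c$ has an acyclic splitting such that each $E^1\oplus\dots\oplus E^j$ is invariant. Then $f$ has null fibres. Such a splitting exists in each of these cases:*

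*(a) $E^c$ is strongly simple;*

*(b) $\dim E^c=2$ and $E^c$ contains an invariant line bundle.*

No proper subbundle of $E^c$ has to be integrable, and only a flag has to be invariant. Case (b) answers Q2 positively.

Let $\mathcal P$ be the $C^1$-open set of diffeomorphisms with a dominated splitting
$$E^s\oplus E^1\oplus\dots\oplus E^\ell\oplus E^u$$
of given dimensions, where $\dim E^i=1$, $E^s$ is contracted and $E^u$ is expanded.

**Theorem 2.** *Let $f\in\mathcal P$ have hyperbolic linear part $A$, satisfy (GPS), and have acyclic centre splitting. Let $g$ be any element of the connected component of $f$ in $\mathcal P$.*

*(a) The map $g$ has null fibres.*

*(b) If $f=A$, then Lebesgue almost every point has exactly one preimage under the semiconjugacy of $g$. Hence $g$ has a unique measure of maximal entropy, and this measure is Bernoulli.*

No integrability of any kind is assumed for $g$. Theorems 1 and 2(a) contain both assertions of [CLPV, Theorem A]. Theorem 2(b) extends [FPS, Corollary C] from $\ell=1$ to every $\ell$.

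**Theorem 3.** *There is a partially hyperbolic $C^1$ diffeomorphism $f$ of $\mathbb T^{12}$ with (GPS) and simple centre, joined to its hyperbolic linear part $A$ through partially hyperbolic diffeomorphisms, such that*
$$h_{\rm top}(f)\ge h_{\rm top}(A)+\log\tfrac{3+\sqrt5}{2}.$$

So both parts of Q1 have a negative answer, and acyclicity cannot be dropped from Theorem 1. The centre of the example has dimension ten. We do not determine the least possible dimension, which is at least three by Theorem 1, or whether $C^\infty$ examples exist.

In Sections 2–4 we work in $\mathbb R^d$ and keep the same names for lifts. Since $h-\mathrm{id}$ is bounded, the fibres of $h$ have diameter at most some $R_0$. They are permuted by the dynamics and project onto the fibres in the torus. Write
$$d_n(x,y)=\max_{0\le k\le n}|f^kx-f^ky|,\qquad B_n(x,R)=\{y:d_n(x,y)\le R\},\qquad B(x,R)=B_0(x,R).$$

## 2. A counting lemma

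Let $V_0\subset\dots\subset V_\ell$ be invariant subbundles with $\dim V_j=\dim V_0+j$ and $\|Df^{-1}|V_0\|\le1/2$. The case $V_0=0$ is allowed. Fix $0<\theta<1/(100d)$ so small that $Df^{-1}$ expands no vector of a subspace that is $\theta$-close in angle to $V_0$.

At each point $p$ choose orthonormal coordinates adapted to the flag $(V_j(p))$. Let $Z(p,\delta)$ be the closed coordinate cube of half-side $\delta$ centred at $p$, and let $Z_j(p,\delta)=Z(p,\delta)\cap(p+V_j(p))$. Fix $\rho>0$ so small that the cubes $Z(p,\rho)$ have diameter less than $1$ and the $V_j$ vary by less than $\theta$ on them.

A set $L$ is **$j$-flat** at $p\in L$ if $L\cap Z(p,\rho)$ is a $C^1$ graph over $Z_j(p,\rho)$ whose tangent spaces are $\theta$-close to $V_j$. We use three elementary facts.

**(F1)** Such a graph has slope at most $3\theta$. So for $\delta\le\rho$, every $q\in L\cap Z(p,\delta)$ is joined to $p$ within $L\cap Z(p,\delta)$ by a path of length at most $2|p-q|$.

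**(F2)** Let $\psi$ be a $C^1$ function without critical points on this graph, with $\ker d\psi$ being $\theta$-close to $V_{j-1}$. Then its level set through $p$ is $(j-1)$-flat at $p$.

Indeed, in the coordinates $Z_{j-1}(p,\rho)\times[-\rho,\rho]$, the function is strictly monotone on vertical segments. The level set has small slope and cannot reach the top or bottom, so it is a graph over all of $Z_{j-1}(p,\rho)$.

**(F3)** Fix a foliation $\mathcal G'$ of $\mathbb T^d$, complementary to $V_j$ and at angle at least $50\theta$ from it. Let $\mathcal G$ be a foliation of $\mathbb T^d$ that is $\theta$-close to $V_j$ and has global product structure with $\mathcal G'$. Then the lifted leaves of $\mathcal G$ are $j$-flat everywhere, provided $\rho$ is below a threshold independent of $\mathcal G$.

Indeed, the leaf through $p$ contains a graph of uniform size around $p$. The $\mathcal G'$-leaf of any point near $p$ meets this graph, and so meets the leaf nowhere else. In particular these leaves are properly embedded.

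A **$j$-stack** is a set $L\subset\mathbb R^d$ with continuous functions $\psi_1,\dots,\psi_j:L\to\mathbb R$. Its *$i$-sheets* are the fibres of $(\psi_{i+1},\dots,\psi_j)$, and its $j$-sheet is $L$. Each $i$-sheet is itself an $i$-stack, and diffeomorphisms carry stacks to stacks. The stack is **regular on $U$** if, for $0\le i\le j$, every $i$-sheet is $i$-flat at its points in $U$.

The next lemma adapts Bowen's block argument [Bo], which is also used in [CLPV]. Its bound is uniform over all stacks, so we will be able to use a different, non-invariant stack for each $n$.

**Lemma 4.** *For $0\le j\le\ell$ and $R,\varepsilon>0$ there are numbers $a_j(n,R,\varepsilon)\ge1$, subexponential in $n$, with the following property. If $L$ is a $j$-stack and $f^kL$ is regular on $B(f^kx,R+j)$ for $0\le k\le n$, then $L\cap B_n(x,R)$ is covered by at most $a_j(n,R,\varepsilon)$ sets of $d_n$-diameter at most $\varepsilon$.*

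*Proof.* Let $j=0$ and $\delta=\min(\rho,\varepsilon)/2$. Suppose that $y,y'\in L\cap B_n(x,R)$ and $|f^ny-f^ny'|\le\delta$. By (F1), these images are joined in $f^nL$ by a path of length at most $2\delta$. Pull the path back one step at a time. At time $k$ it lies in $Z(f^ky,\rho)$, so it is almost tangent to $V_0$ and its preimage is no longer. Hence $d_n(y,y')\le\varepsilon$. We may take for $a_0$ the number of sets of diameter $\delta$ needed to cover an $R$-ball.

Let $j\ge1$. We may assume that $a_{j-1}$ is nondecreasing in $n$. Fix $m\ge1$, and choose $\delta\le\rho$ so that every cube $Z(p,\delta)$ has $d_m$-diameter at most $\min(1,\varepsilon/4)$.

For each $k\le n$, cover $f^kL\cap B(f^kx,R)$ by at most $N=N(R,\delta)$ such cubes centred in this set. By (F1), each set
$$\psi_j\big(f^{-k}(f^kL\cap Z(p,\delta))\big)$$
is an interval. The endpoints of these intervals divide $\mathbb R$ into at most $4N(n+1)+1$ points and open intervals. Choose one value in each of these pieces.

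Let $y\in L\cap B_n(x,R)$. Let $t$ be the chosen value in the piece containing $\psi_j(y)$, and put $L_t=\psi_j^{-1}(t)$. Every one of our intervals that contains $\psi_j(y)$ contains $t$. So, for each $k$, some point $z_k\in f^kL_t$ lies in the same cube as $f^ky$. With $m_k=\min(m,n-k)$, we have
$$z_k\in f^kL_t\cap B_{m_k}(f^kx,R+1).$$
By induction, this set is covered by $a_{j-1}(m,R+1,\varepsilon/2)$ sets of $d_{m_k}$-diameter at most $\varepsilon/2$.

Assign to $y$ the value $t$ and, for $k=0,m,2m,\dots$, a member of this cover containing $z_k$. Points with the same data are at $d_n$-distance at most $\varepsilon$. The number of possible data is at most
$$\big(4N(n+1)+1\big)\,a_{j-1}(m,R+1,\varepsilon/2)^{\,n/m+1}.$$
Let $a_j$ be the infimum of this bound over $m$. Its exponential growth rate is at most $\frac1m\log a_{j-1}(m,R+1,\varepsilon/2)$ for every $m$, and is therefore zero. ∎

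## 3. Proof of Theorem 1

The last assertion of the next lemma is [CLPV, Lemma 3.1].

**Lemma 5.** *Assume (GPS). Lifted centre leaves are simply connected, and each meets a small foliation box in at most one plaque. Every fibre of $h$ lies in a centre leaf.*

*Proof.* Project along $\mathcal F^u$ onto $W^{cs}(x)$, and then along $\mathcal F^s$ onto $W^{cu}(x)$. This retracts $\mathbb R^d$ onto $W^{cs}(x)\cap W^{cu}(x)$. So the intersection is connected and simply connected, and it equals $W^c(x)$. By (GPS), each of $W^{cs}(x)$ and $W^{cu}(x)$ meets a small product box in at most one plaque. The same follows for their intersection.

The unstable distance from $x$ to $W^u(x)\cap W^{cs}(y)$ is a locally bounded function of $(x,y)$, invariant under simultaneous integer translations. It is thus bounded on $\{|x-y|\le R_0\}$. If nonzero, it grows exponentially under iteration. Hence it vanishes when $h(x)=h(y)$, which gives $y\in W^{cs}(x)$. Likewise $y\in W^{cu}(x)$. ∎

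We use the existence theorem for time functions ([BS, Theorem 2]; see also [FS]):

> Suppose that a closed field of convex cones on a manifold, with the zero vectors removed, lies in an open field of convex cones that has no closed piecewise smooth tangent curve. Then some smooth function has positive differential on the nonzero vectors of the closed cones.

**Lemma 6.** *Assume (GPS) and let the splitting be acyclic. For every lifted centre leaf $W$ and every $\eta>0$, there is a $C^1$ local diffeomorphism $(\psi_1,\dots,\psi_\ell):W\to\mathbb R^\ell$ with $\ker d\psi_i$ everywhere $\eta$-close to $H^i$.*

*Proof.* Give $W$ a compatible smooth structure. As $W$ is simply connected, $H^i=\ker\omega_i$ for a continuous unit $1$-form $\omega_i$. The open cone field $\{\omega_i>0\}$ has no closed tangent curve, since corners can be rounded. Apply the quoted theorem to $\{\omega_i(v)\ge\eta'|v|\}$. We get $\psi_i$ with $\ker d\psi_i\subset\{|\omega_i(v)|\le\eta'|v|\}$. For small $\eta'$ these kernels are $\eta$-close to the $H^i$ and in general position. ∎

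*Proof of Theorem 1.* Put $V_0=0$ and $V_j=E^1\oplus\dots\oplus E^j$. By Lemma 5, we can fix $\rho$ so that centre leaves are $\ell$-flat everywhere.

The fibre through $x$ lies in $W\cap B_n(x,R_0)$ for all $n$, where $W=W^c(x)$. Given $n$, make $W$ a stack using Lemma 6. As $\eta\to0$, the tangent spaces of the $j$-sheets converge uniformly to $V_j$. The $V_j$ are invariant. So for small $\eta$, the images of these tangent spaces under $Df^k$ are $\theta$-close to $V_j$ for all $k\le n$.

By (F2) and downward induction on $j$, the stacks $f^kW$ are regular everywhere. Lemma 4 covers the fibre by $a_\ell(n,R_0,\varepsilon)$ sets of $d_n$-diameter at most $\varepsilon$. Thus $f$ has null fibres.

In case (a), projection along the foliation tangent to $H^i$ retracts $W$ onto a leaf tangent to $E^i$. That leaf is simply connected, so it is a line. A closed transversal to $H^i$ would give a locally injective map from a circle to a line, which is impossible.

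In case (b), let $E^1$ be the invariant line bundle and $E^2$ its orthogonal complement in $E^c$. The leaf $W$ is a plane. A closed transversal to a continuous line field on $W$ would also be transverse to a nearby smooth line field. By the Poincaré–Bendixson theorem, a nonsingular foliation of the plane has no closed transversal. ∎

## 4. Proof of Theorem 2

Choose a path $f_t$ in $\mathcal P$ from $f_0=f$ to $f_1=g$. For $0\le j\le\ell$, consider the complementary bundles of $f_t$
$$V_j^t=E^{\ell-j+1}\oplus\dots\oplus E^\ell\oplus E^u,\qquad U_j^t=E^s\oplus E^1\oplus\dots\oplus E^{\ell-j}.$$
Passing to an iterate changes neither the semiconjugacy nor the property of having null fibres. So we may assume that Section 2 applies to $g$ and $(V_j^1)$. Take $\theta$ smaller than one hundredth of every angle between $U_j^t$ and $V_j^t$. From now on $h$, $R_0$ and $d_n$ refer to $g$.

### Step 1: transporting foliations

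This step follows the open-and-closed strategy of [FPS]. By domination and compactness, there is $m$ such that, for $k\ge m$, the map $Df_t^k$ sends subspaces $\theta$-close to $V_j^t$ to subspaces $\theta/2$-close to $V_j^t$. We take $m$ so that the same holds for $Df_t^{-k}$ and $U_j^t$.

Choose $q$ so that all these bundles move by less than $\theta/2$ when $t$ changes by at most $1/q$. For $N\ge0$, put
$$\Theta_{t,N}=f_t^{N+m}\circ f_{(q-1)t/q}^{m}\circ\dots\circ f_{t/q}^{m}.$$
Define $\Theta'_{t,N}$ by the same formula with all exponents negated. Then $D\Theta_{t,N}$ sends subspaces $\theta/2$-close to $V_j^0$ to subspaces $\theta/2$-close to $V_j^t$. The same holds for $\Theta'_{t,N}$ and $U_j$.

**Claim.** *Let $\mathcal G,\mathcal G'$ be $f$-invariant foliations tangent to $V_j^0,U_j^0$, with global product structure. Then $\Theta_{1,N}\mathcal G$ and $\Theta'_{1,N'}\mathcal G'$ have global product structure for all $N,N'\ge0$.*

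Put $\Xi_t=(\Theta'_{t,N'})^{-1}\Theta_{t,N}$. Each $\Xi_t\mathcal G$ is transverse to $\mathcal G'$, and $\Xi_0\mathcal G=\mathcal G$. Suppose that $\Xi_t\mathcal G$ and $\mathcal G'$ have global product structure, and let $L$ be a lifted leaf of $\Xi_t\mathcal G$. For $t'$ near $t$, the map $\iota=\Xi_{t'}\Xi_t^{-1}$ is close to the identity. Consider
$$L\to L,\qquad x\mapsto L\cap\mathcal G'(\iota x).$$
This is a local homeomorphism by transversality. It moves points a bounded leafwise distance, so it is proper and hence a covering. Since $L$ is a retract of $\mathbb R^d$, it is bijective. Thus $\iota L$ meets every leaf of $\mathcal G'$ exactly once. The admissible size of $|t'-t|$ is uniform by compactness, and the claim follows.

By the claim and (F3), there is $\rho$ such that all lifted leaves of all the foliations $\Theta_{1,N}\mathcal F^{cu}$ are $\ell$-flat everywhere.

### Step 2: stacks in centre-unstable leaves of $f$

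Let $L=W^{cu}(z)$ and let $K\subset L$ be compact. We construct a stack on $L$ that is given near $K$ by a $C^1$ submersion whose $j$-sheets are $\theta/2$-close to $V_j^0$.

Choose a smooth subbundle $\widehat E$ close to $E^s_f\oplus E^u_f$. By Lemma 5, small affine discs parallel to $\widehat E$ form a $C^1$ tubular neighbourhood of each centre leaf $W$, of radius independent of $W$. If the radius is small, the derivative of its projection $\pi_W$ is close to the projection onto $E^c_f$ along $E^s_f\oplus E^u_f$.

Take the functions of Lemma 6 in reverse order, compose them with $\pi_W$, and restrict them to the centre-unstable leaf containing $W$. With sufficiently good approximations, this gives the required submersion on a uniform neighbourhood of $W$ in that leaf.

By (GPS), $K$ lies within bounded unstable distance of $W^c(z)$. So for large $M\ge m$, the set $f^{-M}K$ lies in this neighbourhood of $W=f^{-M}W^c(z)$. Push the functions forward by $f^M$, and extend them continuously to $L$ from a neighbourhood of $K$.

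### Step 3: proof of (a)

Let $L'=\Theta_{1,0}L$, and fix $x,n,R$. Apply Step 2 to the compact set
$$K=\bigcup_{k\le n}\Theta_{1,k}^{-1}\big(g^kL'\cap B(g^kx,R+\ell+1)\big),$$
and transport the stack to $L'$. By Step 1 and (F2), $g^kL'$ is regular on $B(g^kx,R+\ell)$ for $k\le n$. So Lemma 4 applies to every leaf $L'$ of $\Theta_{1,0}\mathcal F^{cu}$.

Let $X$ be the fibre through $x$, and let $\varepsilon\le1$. The set $X$ is compact, and the leaves $L'$ are transverse to the strong stable foliation of $g$. Hence there are finitely many of them, $L'_1,\dots,L'_r$, such that each $y\in X$ has a point $y'\in\bigcup L'_i$ on its stable leaf with $|g^ky-g^ky'|\le\varepsilon$ for all $k\ge0$.

Such a point $y'$ lies in $B_n(x,R_0+1)$ for every $n$. Therefore $X$ is covered by $r\,a_\ell(n,R_0+1,\varepsilon)$ sets of $d_n$-diameter at most $3\varepsilon$. This proves (a).

### Step 4: proof of (b)

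We iterate a countability argument of the kind used for $\ell=1$ in [BFSV, Ur]. Let $f=A$. Use linear coordinates $y=(y_0,y_1,\dots,y_\ell,y_{\ell+1})$ along its splitting, where $y_0\in E^s$ and $y_{\ell+1}\in E^u$. Say that $A$ contracts the coordinates of index at most $k$ and expands the others. Put
$$P_n=A^{-n-mq}(\Theta'_{1,n})^{-1}=A^{-n}P_0\,g^n.$$
Since $P_0-h$ is bounded, $(P_n)_i\to h_i$ uniformly for $i>k$. For these $i$, define
$$L_i^n(y)=\{(P_n)_{\ge i}=y_{\ge i}\},\qquad X_i(y)=\{h_{\ge i}=y_{\ge i}\}.$$
The $L_i^n(y)$ are the images under $\Theta'_{1,n}$ of the leaves of a linear foliation. By the claim in Step 1 and (F3), applied to the flag $(U_j^1)$, they are flat uniformly in $n$.

Call $y_{\ge i}$ *good* if $\operatorname{dist}(x,L_i^n(y))\to0$ for every $x\in X_i(y)$.

*Every $y_{\ell+1}$ is good.* If $h_{\ell+1}(x)=y_{\ell+1}$, then $(P_0)_{\ell+1}(g^nx)-A^ny_{\ell+1}$ is bounded. On strong unstable leaves of $g$, the map $(P_0)_{\ell+1}$ is a local diffeomorphism with uniformly bounded inverse derivative. These leaves are complete. Lifting a segment, we find a point at bounded unstable distance from $g^nx$ where $(P_0)_{\ell+1}=A^ny_{\ell+1}$. Its image under $g^{-n}$ lies in $L^n_{\ell+1}(y)$ and tends to $x$.

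*If $k<i\le\ell$ and $y_{\ge i+1}$ is good, then $y_{\ge i}$ is good for all but countably many $y_i$.* The function $h_i$ on $X_{i+1}(y)$ has only countably many local extreme values, because each is its maximum or minimum on a member of a countable base. Suppose that $y_i$ is not one of them, and let $x\in X_i(y)$. Arbitrarily near $x$ there are $x^\pm\in X_{i+1}(y)$ with
$$h_i(x^-)<y_i<h_i(x^+).$$
Approximate $x^\pm$ by points of $L^n_{i+1}(y)$, and join these by a short path as in (F1). For large $n$, the function $(P_n)_i$ takes the value $y_i$ on this path. So $y_{\ge i}$ is good.

The same argument for $g^{-1}$ defines good values of $y_{\le k}$, using leaves $\widetilde L^n(y)$ of the image under $\Theta_{1,n}$ of the linear unstable foliation. By Step 1, $L^n_{k+1}(y)$ and $\widetilde L^n(y)$ meet in exactly one point $z_n$.

Suppose that $y_{\le k}$ and $y_{\ge k+1}$ are both good. Any $x\in h^{-1}(y)$ is then at distance $o(1)$ from both leaves. Uniform transversality gives $z_n\to x$, so the fibre is a single point. The set of $y$ with nontrivial fibre is an $F_\sigma$ set, and by Fubini's theorem it has measure zero.

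Lebesgue measure therefore has a unique invariant lift, and this lift is isomorphic to it. By (1), the lift is the unique measure of maximal entropy of $g$. It is Bernoulli by [Ka]. ∎

## 5. Proof of Theorem 3

The extra entropy will come from the monodromy of the figure-eight knot, placed inside a ball so that homology does not detect it. The construction borrows from Denjoy's blow-up, from Reeb's turbulization and its use for total foliations [Ha, ADN], and from Fintushel–Stern knot surgery.

Let $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $\mu=(3+\sqrt5)/2$.

### 5.1 Reduction

A **web** on an $n$-dimensional $C^1$ manifold consists of $n$ codimension-one foliations whose tangent hyperplanes are in general position, and which are locally the coordinate foliations of a topological chart. Preserving a web means preserving each of its foliations.

A **block of rank $b$** is a manifold $W$ with a web, a principal $C^1$ action $\tau$ of $\mathbb R^b$, and a $C^1$ diffeomorphism $F$. We require that $\tau$ and $F$ preserve the web and that $F\tau^t=\tau^{\mu t}F$. The *base* is $W/\mathbb R^b$, and $\bar F$ denotes the induced map.

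**Proposition 7.** *There is a block of rank $3$ with base $\mathbb T^4$ such that $\bar F$ is $C^1$-isotopic to $B\times B$ and $h_{\rm top}(\bar F)\ge3\log\mu$.*

*Proof of Theorem 3 from Proposition 7.* Principal $\mathbb R^3$-bundles are trivial. So $W=\mathbb R^3\times\mathbb T^4$ and $F(x,z)=(\mu x+c(z),\bar Fz)$. Take the product with another $\mathbb R^3$, carrying the coordinate web and multiplication by $\mu^{-1}$. The resulting web is invariant under all translations of $\mathbb R^6$.

Regard these six coordinates as eigencoordinates of $B^{\times3}$, and divide by the lattice. We obtain a web on $\mathbb T^6\times\mathbb T^4$ preserved by
$$g(y,z)=(B^{\times3}y+c(z),\bar Fz).$$
Scaling $c$ to zero and then deforming $\bar F$ gives an isotopy $g_t$ from $g$ to $B^{\times5}$. The product of separated sets for $B^{\times3}$ and for $\bar F$ is separated for $g$. Hence $h_{\rm top}(g)\ge6\log\mu$, whereas $h_{\rm top}(B^{\times5})=5\log\mu$.

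For large $N$, every $g_t\times B^N$ is partially hyperbolic with centre tangent to $\mathbb T^{10}$. Put $f=g\times B^N$. Its foliations $\mathcal F^s,\mathcal F^u,\mathcal F^{cs},\mathcal F^{cu}$ are linear, so (GPS) holds.

Let $E^i$ be the intersection of the tangent fields of the web other than the $i$-th. Every partial sum of the $E^i$ is tangent to an intersection of foliations of the web. These intersections are invariant and nested, so the centre is simple. ∎

### 5.2 Affine actions

An *affine action* is a pair of flows $T^t$ ($t\in\mathbb R$) and $D^a$ ($a>0$) with $D^aT^t=T^{at}D^a$. The standard one on $\mathbb R$ consists of translations and dilations.

Transport the standard action to a bounded open interval by a diffeomorphism onto $\mathbb R$ of absolute value $\exp\exp(1/r)$ near the ends, where $r$ is the distance to the endpoint. The generating vector fields are then flat at the ends, so the action extends smoothly by the identity. This is the Muller–Tsuboi trick. We use two models.

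**The square.** Act on $\mathbb R$ in the standard way on $(-2,-1)$ and $(1,2)$, with $T$ moving points towards $0$, and trivially elsewhere. Give
$$Q=(-2,2)^2,\qquad Q_0=[-1,1]^2,\qquad Q^*=Q\setminus Q_0$$
the diagonal action and the coordinate web. Every $T$-orbit in $Q^*$ crosses the circle $S$ of radius $3/2$ once, transversally. So $(Q^*,T,D^\mu)$ is a block of rank one with base $S$. The orbits $(1,2)\times\{z\}$, $|z|\le1$, form an arc of the base that is fixed pointwise by every $D^a$.

**The line.** Let $I=I_-\cup C\cup I_+$, where $I_-=(-4,-3)$, $C=[-3,3]$ and $I_+=(3,4)$. Act trivially on $C$ and in the standard way on $I_\pm$, with $T$ moving points to the right. We write $x\in\mathbb R$ for the standard coordinate on either of $I_\pm$.

**Lemma 8.** *For $1<\lambda\le\mu$ there is a $C^1$ two-torus $\Sigma$ with a web, preserved by a $C^1$ diffeomorphism $\varphi$ and by a continuous affine action, such that:*

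1. *$\varphi T^t=T^{\lambda t}\varphi$ and $\varphi D^a=D^a\varphi$.*
2. *In suitable local $C^1$ coordinates $(\xi_1,\xi_2)$, the web is the coordinate web, and $T^t$, $D^{e^t}$ are generated by continuous fields $\sum v_i(\xi_i)\partial_i$, $\sum w_i(\xi_i)\partial_i$.*
3. *$\Sigma$ contains $Q$, with its web and action, and $\varphi=D^\lambda$ on $Q$.*
4. *There is a homotopy equivalence $\pi:\Sigma\to\mathbb T^2$ with $\pi\varphi=B\pi$. It lifts to a product of monotone surjections onto the eigenlines of $B$, and $\pi^{-1}(0)$ is a closed square containing $Q$.*

*Proof.* Use eigencoordinates with $B(s,u)=(s/\mu,\mu u)$. For $n=(n_s,n_u)\in\mathbb Z^2$, put $\sigma_n=\log_\mu(1+|n_u|)$, and let $\kappa=\mu^{-2}$. The numbers $\kappa^{\sigma_n}=(1+|n_u|)^{-2}$ are summable over any strip $|n_s|\le R$.

Blow up each point $n_s$ of the $s$-line to an interval $J_n$ of length $\kappa^{\sigma_n}$, so that the complement of these intervals has measure zero. Call the resulting line $R_1$.

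Choose a smooth flow $G^\sigma$ on $[-3,3]$ that equals $D^{\lambda^\sigma}$ on $[-2,2]$ and has derivative $\kappa^\sigma$ at both endpoints. Here the affine action is the one used for the square. Let $e_n:[-3,3]\to J_n$ be increasing and affine, and put $c_n=e_nG^{-\sigma_n}$. On $J_n$, define

* the action of $m\in\mathbb Z^2$ by $c_{n+m}c_n^{-1}$;
* the map $\varphi_1$ by $c_{Bn}G^1c_n^{-1}$;
* the affine action by conjugation with $c_n$.

These maps extend monotonically to homeomorphisms of $R_1$. The affine action commutes with $\mathbb Z^2$, we have $\varphi_1m\varphi_1^{-1}=Bm$, and the relations in item 1 hold.

On $J_n$, the derivative of $m$ is $\kappa^\delta(G^{-\delta})'\circ e_n^{-1}$, where $\delta=\sigma_{n+m}-\sigma_n$. The derivative of $\varphi_1$ is $\kappa^{\delta'}(G^{1-\delta'})'\circ e_n^{-1}$, where $\delta'=\sigma_{Bn}-\sigma_n$. At the endpoints these equal $1$ and $\kappa$ respectively. As $n\to\infty$ with $n_s$ bounded, $\delta\to0$ and $\delta'\to1$. So the derivatives extend continuously to $R_1$ by the constants $1$ and $\kappa$. The maps preserve the null complement of the intervals, so they are the integrals of these functions. Hence they are $C^1$ diffeomorphisms.

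Construct $R_2$ and $\varphi_2^{-1}$ in the same way, exchanging $s$ and $u$ and replacing $B,\lambda$ by $B^{-1},\lambda^{-1}$. On either line, the generators of the affine action vanish near the ends of $J_n$ and have size $O((\kappa\lambda)^{\sigma_n})$ on $J_n$. Since $\kappa\lambda<1$, they extend continuously by zero.

The collapsing map $R_1\times R_2\to\mathbb R^2$ is proper and $\mathbb Z^2$-equivariant. So the diagonal action of $\mathbb Z^2$ is free, proper and cocompact. Let $\Sigma$ be the quotient, with $\varphi=\varphi_1\times\varphi_2$, the diagonal affine action, and $Q\subset J_0\times J_0$. ∎

### 5.3 Creating a collar

Consider the open subset of $I\times\Sigma$
$$W_\lambda=(I_-\times Q)\ \cup\ (I\times Q^*)\ \cup\ \big(I_+\times(\Sigma\setminus Q_0)\big).$$
Give it the product web and the maps
$$\tau^t=T^t\times T^t,\qquad\mathcal D^a=D^a\times D^a,\qquad\Phi=D^\lambda\times\varphi.$$
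On the first two pieces use the product $C^1$ structure. On the third, give the point $(x,\zeta)$ the coordinates $(x,z)=(x,T^{-x}\zeta)$. The structures are compatible, because the action on $Q$ is smooth. In the new coordinates,
$$\tau^t(x,z)=(x+t,z),\qquad\Phi(x,z)=(\lambda x,\varphi z),\qquad\mathcal D^a(x,z)=(ax,D^az).$$
The leaves are given by $x=\text{const}$ and by the $C^1$ graphs $\xi_i=T^{-x}(\text{const})$. Their tangent spaces are the kernels of $dx$ and $d\xi_i+v_i\,dx$. So we have a web, and $\tau$ and $\Phi$ are $C^1$.

The quotient $\widehat\Sigma=W_\lambda/\tau$ consists of a separate copy of $Q$, the annulus $I\times S$, and $\Sigma\setminus Q_0$. The ends $I_\pm\times S$ are identified with the two copies of $Q^*$ by $(x,s)\mapsto T^{-x}s$. Thus $\widehat\Sigma$ is the torus obtained by cutting $\Sigma$ along $S$ and inserting an annulus, and $\tau$ is principal.

The induced map $\bar\Phi$ equals $\varphi$ on $\Sigma\setminus Q_0$. It preserves the complementary closed disc $\Delta=Q\cup(C\times S)$. Extended by $0$ on $\Delta$, the map $\pi$ is a homotopy equivalence that semiconjugates $\bar\Phi$ to $B$.

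On the **collar** $C\times Q^*$, all the maps act trivially on the $C$-coordinate. Let $W_\lambda^\circ$ be the part of $W_\lambda$ where the coordinate in $I=(-4,4)$ exceeds $-3$. Its quotient is a punctured torus.

### 5.4 A block over the knot complement

Take $\lambda=\mu^{1/3}$. The homeomorphism $\Gamma=\mathcal D^{1/\lambda}\Phi$ of $W_\lambda^\circ$ preserves the web and commutes with $\tau$, $\mathcal D$ and $\Phi$. It is the identity on $(-3,4)\times Q^*$.

Let $\widetilde Q$ be the infinite cyclic cover of $Q^*$, with deck transformation $\gamma$ and the lifted affine action. Define
$$W_K=(\widetilde Q\times W_\lambda^\circ)/(\gamma\times\Gamma),$$
with the product web, the $\mathbb R^2$-action $T^{t_1}\times\tau^{t_2}$, and the map $D^\mu\times\Phi^3$.

Since $\Gamma$ need not be $C^1$, we must specify a differentiable structure. Choose a smooth $T$-invariant function $\chi$ on $\widetilde Q$ with $\chi\circ\gamma=\chi+1$, which varies only over the fixed arc from §5.2. It is then also $D$-invariant. Put $a=\lambda^\chi$, and use the coordinates
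$$(q,p')=(q,\mathcal D^{a(q)}p).$$
In these coordinates $\gamma\times\Gamma$ becomes $\gamma\times\Phi$, the map is still $D^\mu\times\Phi^3$, and the action is $(T^{t_1}q,\tau^{a(q)t_2}p')$. All of these are $C^1$.

For $p\in(-3,4)\times Q^*$ the coordinate change is smooth. Elsewhere write $p'=(x,z)$. The leaves coming from $W_\lambda^\circ$ are the $C^1$ hypersurfaces $x/a=\text{const}$ and $\xi_i=T^{-x}D^a(\text{const})$. They are tangent to the kernels of
$$dx-x\,d\log a,\qquad d\xi_i+v_i\,dx-(w_i+xv_i)\,d\log a\quad(i=1,2).$$
These forms are continuous. Together with the two coordinate forms of $\widetilde Q$, they are independent. So $W_K$ is a block of rank two. It ends in the collar $(-3,3)\times Q^*\times Q^*$, where we list first the factor coming from $\widetilde Q$.

**Lemma 9.** *The base of $W_K$ is the complement of the figure-eight knot, and the first circle $S$ of its collar is a meridian.*

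*Proof.* Up to a collar, the base is the mapping torus of $\varphi$ on $\Sigma\setminus Q_0$. Since $\Gamma$ is the identity on $(-3,4)\times Q^*$, the first circle can be moved to the suspension of the $D$-fixed point in $(1,2)\times\{0\}$. This point lies on a $\varphi$-invariant half-leaf issuing from $Q_0$. So the circle has the boundary slope cut out by the suspension of that half-leaf.

By item 4 of Lemma 8, $\pi$ identifies the fundamental groups of the punctured tori, respects their peripheral loops, and intertwines $\varphi$ with $B$. It sends the half-leaf onto an eigenray. By the Dehn–Nielsen–Baer theorem, our manifold is therefore the mapping torus of $B$ on $\mathbb T^2\setminus\{0\}$, and the slope is the one given by the eigendirections.

The figure-eight knot is the binding of an open book of $S^3$ whose page is a one-holed torus (see [BW]). Its monodromy is the product of the Dehn twists
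$$(x,y)\mapsto(x+\alpha(y),y),\qquad(x,y)\mapsto(x,y+\alpha(x)),$$
where $\alpha$ is nondecreasing, $\alpha(t+1)=\alpha(t)+1$, and $\alpha=0$ near $0$. The meridian is the suspension of a point near $0$.

Deforming $\alpha$ linearly to the identity deforms the monodromy to $B$. Throughout the deformation, $0$ is fixed and the derivative at $0$ preserves the positive quadrant. So the meridian is the slope given by vectors in this quadrant, which is the slope of the eigendirections. ∎

### 5.5 Proof of Proposition 7

**The block.** Now take $\lambda=\mu$, so that $(W_\mu,\tau,\Phi)$ is a block. Let the one-dimensional action used for the square act on the $C$-coordinate of the collar, and extend it by the identity. This gives a second affine action $(T_2,D_2)$ on $W_\mu$. It is $C^1$, preserves the web, and commutes with $\tau$ and $\Phi$.

Let $X=W_\mu\times W_\mu$, with the diagonal second action and the map $F_X=(\Phi D_2^\mu)\times(\Phi D_2^\mu)$. The product of the two collars contains $Y\times Q$, where $Y=Q^*\times Q^*$ and $Q$ is formed by the two $C$-coordinates. There the second action is the given action on $Q$.

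Repeat the construction of $W^\circ_\lambda$ with the extra factor $Y$:
$$X^\circ=\big((-3,4)\times Y\times Q^*\big)\ \cup\ \big(I_+\times(X\setminus(Y\times Q_0))\big)\subset I\times X.$$
Give $X^\circ$ the product web, the map $D^\mu\times F_X$, and the $\mathbb R^3$-action generated by the two flows $\tau$ and by $T\times T_2$. As in §5.3, it is a block of rank three. Its base is
$$(\widehat\Sigma\times\widehat\Sigma)\setminus(S\times S\times Q_0)$$
with a collar attached. Off this collar the base map is $\beta\times\beta$, where $\beta$ is the diffeomorphism of $\widehat\Sigma$ induced by $\Phi D_2^\mu$. The map $\beta$ acts as $B$ on homology, so it is isotopic to $B$.

Both $X^\circ$ and $Q^*\times W_K$ end in a collar $(-3,3)\times(Q^*)^3$. On both collars the web is the product web, $\mathbb R^3$ acts by $T$ on the three factors, and the map is $\mathrm{id}\times D^\mu\times D^\mu\times D^\mu$. Glue the collars by
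$$(c,q_1,q_2,q_3)\mapsto(-c,q_1,q_2,q_3).$$
The result is a block $(W,F)$ of rank three with closed base $M$.

**The base.** The change from $\widehat\Sigma\times\widehat\Sigma$ to $M$ takes place inside
$$(C\times S)\times\Delta=S\times\Omega,\qquad\text{where }\Omega=C\times\Delta\text{ is a 3-ball}.$$
It is the product of $S$ with a modification of $\Omega$. Namely, we remove the standard unknotted solid torus $[-1,1]\times[-1,1]\times S$ and insert the knot exterior.

The complement of this solid torus in $\Omega$ is a solid torus minus a ball, and the second circle $S$ is its meridian. By Lemma 9, that circle is glued to the meridian of the knot. The modified manifold $\Omega'$ is therefore $S^3$ minus a ball, which is a ball. Every diffeomorphism of $S^2$ extends over the ball, so we can identify $\Omega'$ with $\Omega$ by a diffeomorphism equal to the identity near the boundary. Thus $M\cong\widehat\Sigma\times\widehat\Sigma\cong\mathbb T^4$.

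**The isotopy class.** Outside $S\times\Omega$ we have $\bar F=\beta\times\beta$. Inside, each of these two maps is a product of the same circle map with a diffeomorphism of $\Omega$. The two diffeomorphisms of $\Omega$ agree near $\partial\Omega$. By Cerf's theorem [Ce], the group of diffeomorphisms of the $3$-ball that are the identity near the boundary is connected. The $C^1$ version follows by smoothing. Hence $\bar F$ is isotopic to $\beta\times\beta$, and so to $B\times B$.

**The entropy.** In the base of $Q^*\times W_K$, choose points of the fixed arcs in the first two circles. Take the punctured torus lying over them, truncated at the middle of the collar. It is compact and invariant, and $\bar F$ acts on it as $\bar\Phi^3$, with $\lambda=\mu^{1/3}$. The map $\pi$ semiconjugates this restriction onto $B^3$. Therefore $h_{\rm top}(\bar F)\ge3\log\mu$.

This proves Proposition 7, and with it Theorem 3. ∎
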